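# A short elementary construction of a null series with small anti-analytic part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ proved that there is a nontrivial trigonometric series which converges to zero almost everywhere and whose coefficients of negative index are square summable. We give a self-contained proof of about one page. Its ingredients are one integration by parts, the binomial theorem and a telescoping sum. A short variant makes the coefficients of negative index decay faster than every power.

## 1. Introduction

A *null series* is a nontrivial series $\sum_{n\in\mathbb Z}c(n)e^{int}$ that converges to zero almost everywhere. Menshov [10] constructed the first one. Kozma and Olevskiĭ [5, Theorems 1 and 2] proved the following two equivalent statements.

**(A)** There is a null series with $\sum_{n<0}|c(n)|^2<\infty$.

**(B)** There is a power series that converges almost everywhere on the unit circle to a function in $L^2\setminus H^2$.

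Here $H^2$ consists of the functions in $L^2$ whose Fourier coefficients of negative index vanish. We prove both statements at once, in the following form.

**Theorem 1.** *There are a compact set $K\subset[1,2]$ of measure zero and a sequence $(c(n))_{n\in\mathbb Z}$ with*
$$c(-1)\neq0,\qquad \sum_{n<0}|c(n)|^2<\infty,$$
*such that for every $x\in[0,2\pi]\setminus K$ both series below converge, and*
$$\sum_{n\ge0}c(n)e^{inx}=-\sum_{n<0}c(n)e^{inx}.\tag{1}$$

Statement (A) is immediate. For (B), the right side of (1) converges in $L^2$ to a function $F$ with $\widehat F(-1)=-c(-1)\ne0$, so $F\notin H^2$. A pointwise limit and an $L^2$ limit agree almost everywhere, so the left side of (1) converges to $F$ almost everywhere.

### Earlier proofs

I know of three routes to these statements, all due to Kozma and Olevskiĭ.

1. The original proof [5] is the shortest. It constructs a singular inner function whose reciprocal has Taylor coefficients tending to zero. It uses a Cantor set whose measure decreases at a specially chosen slow rate, exponentials of conjugate functions, and an almost-orthogonality argument. It then passes to boundary values and cites the localization theorem for distributions.

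2. The papers [6, 7] show that $c(n)$ can decay faster than every power as $n\to-\infty$, and determine the sharp rate. The construction uses a random Cantor set, derivative estimates for harmonic functions and their conjugates, and a fourth-moment calculation.

3. The real-variable paper [8] proves a decomposition theorem for measurable functions, which gives (B) when applied to $e^{-it}$. It relies on an approximation lemma from [4] and on estimates for maximal partial sums.

### What is new

The contribution of this note is the proof. It rests on the operation
$$f(t)\longmapsto f(t)\bigl(1-\omega e^{i\lambda t^2}\bigr)^m,\qquad |\omega|=1.$$
For large $m$, the new function is negligible on a quarter of the support of $f$, and that quarter can be deleted. For large $\lambda$, every term of the binomial expansion other than $f$ is spread thinly over the positive frequencies, so it is small in the norm that matters. The operation applies to every $f\in L^2$ and can therefore be repeated without keeping track of the size or shape of the functions.

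Section 2 contains the whole proof, including the convergence of the series. It uses no complex analysis, conjugate functions, probability or maximal estimates, and it assumes only the basic facts about $L^2$ and Fourier coefficients.

Section 3 is not needed for (A) or (B). It shows that the same operation gives the smoothness theorem [6, Theorem 1].

**Theorem 2.** *In Theorem 1 one can also require that $c(n)=O(|n|^{-r})$ as $n\to-\infty$, for every $r$.*

The function $F$ in (B) is then $C^\infty$. This also covers the remark in [5] that $F$ can be taken bounded. We do not reprove the sharp rate of [7].

### Borrowed ideas

The use of oscillatory integrals with nonlinear phase to construct null series goes back to Ivashev-Musatov; see [3]. Shrinking a support through uniformly small changes of the Fourier coefficients is a standard scheme; see for example [9, §1.4]. Our multiplier plays a role similar to that of the analytic polynomials in [4, Lemma 4.1]. Lemma 3 is a form of the classical localization principle [2, p. 54], and we prove it with the telescoping device used by Chernoff [1].

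## 2. Proof of Theorem 1

We work in $L^2=L^2[0,2\pi]$, with
$$\widehat f(n)=\frac1{2\pi}\int_0^{2\pi}f(t)e^{-int}\,dt,\qquad \|f\|_2^2=\frac1{2\pi}\int_0^{2\pi}|f(t)|^2\,dt.$$
The Lebesgue measure of $E$ is written $|E|$. Put
$$e_\lambda(t)=e^{i\lambda t^2},\qquad \|f\|_*=\sup_{n\in\mathbb Z}|\widehat f(n)|+\Bigl(\sum_{n<0}|\widehat f(n)|^2\Bigr)^{1/2}.$$
By Bessel's inequality, $\|f\|_*\le2\|f\|_2$.

**Lemma 1.** *For every $f\in L^2$, $\|fe_\lambda\|_*\to0$ as $\lambda\to+\infty$.*

*Proof.* Step functions are dense in $L^2$, and $\|fe_\lambda\|_*\le2\|f\|_2$ for all $\lambda$. So it suffices to treat $f=\mathbf 1_{[a,b]}$ with $0\le a<b\le2\pi$.

For $0<u<v$, integration by parts gives
$$\left|\int_u^v e^{is^2}ds\right|=\left|\Bigl[\frac{e^{is^2}}{2is}\Bigr]_u^v+\int_u^v\frac{e^{is^2}}{2is^2}\,ds\right|\le\frac1u .$$
Splitting at $\pm1$, we see that the integral of $e^{is^2}$ over any bounded interval has modulus at most $4$. Now substitute $s=\sqrt\lambda\,t-n/(2\sqrt\lambda)$. Then $\lambda t^2-nt=s^2-n^2/(4\lambda)$, and $s\ge|n|/(2\sqrt\lambda)$ when $n<0$ and $t\ge 0$. Hence
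$$\left|\int_a^b e^{i(\lambda t^2-nt)}dt\right|\le
\begin{cases}4/\sqrt\lambda&\text{for all }n,\\[2pt] 2/|n|&\text{for }n<0.\end{cases}\tag{2}$$
The supremum in $\|fe_\lambda\|_*$ tends to zero by the first bound. The sum tends to zero by both bounds and dominated convergence. ∎

**Lemma 2.** *Let $f\in L^2$ vanish off a compact set $E\subset[1,2]$, and let $\varepsilon>0$. Then there are a compact set $E'\subset E$ and a function $g\in L^2$ vanishing off $E'$ such that*
$$|E'|\le\tfrac34|E|,\qquad \|g-f\|_*<\varepsilon.$$

*Proof.* Choose $m\ge1$ with $2(4/5)^m\|f\|_2<\varepsilon/2$. For $\omega\in\{1,i,-1,-i\}$ let
$$h_\omega=f\cdot(1-\omega e_\lambda)^m .$$
Since $e_\lambda^k=e_{k\lambda}$, the binomial theorem and Lemma 1 allow us to fix $\lambda$ so large that, for all four $\omega$,
$$\|h_\omega-f\|_*\le\sum_{k=1}^m\binom mk\|fe_{k\lambda}\|_*<\frac\varepsilon2 .$$

Every point of the unit circle lies within distance $2\sin(\pi/8)<4/5$ of a fourth root of unity. So the four open sets
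$$U_\omega=\{t\in\mathbb R:\ |1-\omega e_\lambda(t)|<4/5\}$$
cover $E$. Choose $\omega$ with $|E\cap U_\omega|\ge|E|/4$, and put
$$E'=E\setminus U_\omega,\qquad g=h_\omega\mathbf 1_{E'}.$$
Then $|g-h_\omega|\le(4/5)^m|f|$ everywhere. Hence $\|g-h_\omega\|_*\le2(4/5)^m\|f\|_2<\varepsilon/2$. ∎

**Lemma 3.** *Let $f_j\in L^2$ vanish off a fixed compact set $E\subset[1,2]$, and suppose that $\widehat f_j\to c$ uniformly on $\mathbb Z$. Then for every $x\in[0,2\pi]\setminus E$ both series in (1) converge, and (1) holds.*

*Proof.* The function $1-e^{i(t-x)}$ has no zero on $E$. So there is a smooth $2\pi$-periodic function $\varphi$ with $(1-e^{i(t-x)})\varphi(t)=1$ on $E$. Since $\widehat\varphi\in\ell^1$, the sequences $\widehat{\varphi f_j}=\widehat\varphi*\widehat f_j$ converge uniformly to a sequence $d$. Each of them tends to zero at $\pm\infty$, and therefore so does $d$.

Take Fourier coefficients in the identity $f_j=(1-e^{i(t-x)})\varphi f_j$ and let $j\to\infty$. This gives $c(n)=d(n)-e^{-ix}d(n-1)$, that is,
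$$c(n)e^{inx}=d(n)e^{inx}-d(n-1)e^{i(n-1)x}.$$
Both series telescope. The sum over $n\ge0$ is $-d(-1)e^{-ix}$, and the sum over $n<0$ is $d(-1)e^{-ix}$. ∎

*Proof of Theorem 1.* Let $K_0=[1,2]$, $f_0=\mathbf 1_{K_0}$ and $\delta=|\widehat f_0(-1)|>0$. Repeated use of Lemma 2 gives compact sets $K_0\supset K_1\supset\cdots$ and functions $f_j\in L^2$ vanishing off $K_j$, with
$$|K_j|\le(3/4)^j,\qquad \|f_{j+1}-f_j\|_*<2^{-j-2}\delta .$$
The sequences $\widehat f_j$ converge to a sequence $c$, both uniformly on $\mathbb Z$ and in $\ell^2$ of the negative integers. Thus $\sum_{n<0}|c(n)|^2<\infty$ and $|c(-1)|\ge\delta/2$.

The set $K=\bigcap_jK_j$ is compact and has measure zero. If $x\in[0,2\pi]\setminus K$, then $x\notin K_J$ for some $J$. Lemma 3, applied to $E=K_J$ and $(f_j)_{j\ge J}$, gives (1). ∎

This completes the proof of (A) and (B).

## 3. Supplement: rapid decay

To prove Theorem 2 we make the cut-off smooth and take $\lambda=5^m$.

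Let $\mathcal D$ be the space of $C^\infty$ functions on $\mathbb R$ supported in $[1,2]$. For $f\in\mathcal D$ and an integer $r\ge1$, put
$$\|f\|_{(r)}=\sup_{n\in\mathbb Z}|\widehat f(n)|+\sup_{n<0}|n|^r|\widehat f(n)|.$$
These norms increase with $r$, and
$$\|f\|_{(r)}\le\|f\|_\infty+\|f^{(r)}\|_\infty.\tag{3}$$
Below, $C$ denotes constants that depend only on $f$ and $r$.

**Lemma 4.** *If $f\in\mathcal D$ and $\lambda\ge1$, then $\|fe_\lambda\|_{(r)}\le C\lambda^{-1/2}$.*

*Proof.* By (2), $e^{i(\lambda t^2-nt)}$ has a primitive on $[1,2]$ bounded by $4\lambda^{-1/2}$. One integration by parts gives $|\widehat{fe_\lambda}(n)|\le C\lambda^{-1/2}$ for all $n$.

For $n<0$ write $\lambda t^2-nt=A\psi(t)$, where
$$A=\lambda+|n|,\qquad \psi(t)=\theta t^2+(1-\theta)t,\qquad \theta=\lambda/A\in[0,1].$$
On $[1,2]$ we have $\psi'\ge1$, and each derivative of $1/\psi'$ is bounded uniformly in $\theta$. Put $Lf=(f/\psi')'$. Integrating by parts $r+1$ times, we get
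$$\left|\int_1^2 fe^{iA\psi}\right|=A^{-r-1}\left|\int_1^2(L^{r+1}f)\,e^{iA\psi}\right|\le CA^{-r-1}\le C\lambda^{-1}|n|^{-r}.$$
This bounds the second term of the norm. ∎

**Lemma 5.** *For each $r\ge1$ there is an integer $q=q(r)\ge2$ with the following property. For every $f\in\mathcal D$ and $\varepsilon>0$ there is $g\in\mathcal D$ with*
$$\operatorname{supp}g\subset\operatorname{supp}f,\qquad |\operatorname{supp}g|\le(1-1/q)\,|\operatorname{supp}f|,\qquad \|g-f\|_{(r)}<\varepsilon .$$

*Proof.* Put $\rho=6^{-r}$. Fix an integer $q\ge2$ and a smooth $2\pi$-periodic function $\chi$, both depending only on $r$, such that $\chi$ is supported in $\{s:|1-e^{is}|\le\rho\}$ and equals $1$ on
$$V=(-2\pi/q,\,2\pi/q)+2\pi\mathbb Z.$$

Let $m>r$, $\lambda=5^m$ and $p_m(s)=(1-e^{is})^m$. As $\alpha$ runs through the numbers $2\pi l/q$ with $0\le l<q$, the open sets $U_\alpha=\{t:\lambda t^2+\alpha\in V\}$ cover $\mathbb R$. Choose $\alpha$ with $|U_\alpha\cap\operatorname{supp}f|\ge|\operatorname{supp}f|/q$, and set
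$$h(t)=f(t)\,p_m(\lambda t^2+\alpha),\qquad w(t)=f(t)\,(\chi p_m)(\lambda t^2+\alpha),\qquad g=h-w .$$
Then $\operatorname{supp}g\subset\operatorname{supp}f\setminus U_\alpha$, which gives the first two assertions.

By the binomial theorem and Lemma 4,
$$\|h-f\|_{(r)}\le C\,2^m\lambda^{-1/2}=C\,(2/\sqrt5)^m.$$
When $\chi p_m$ is differentiated at most $r$ times, every term retains at least $m-r$ factors $1-e^{is}$. So the derivatives of $\chi p_m$ of orders $0,\dots,r$ are bounded by $Cm^r\rho^{m-r}$. By (3) and the chain and product rules,
$$\|w\|_{(r)}\le C\lambda^r m^r\rho^{m-r}\le C\,m^r(5/6)^{rm}.$$
Both bounds are independent of $\alpha$ and tend to zero as $m\to\infty$. Hence $\|g-f\|_{(r)}<\varepsilon$ for large $m$. ∎

*Proof of Theorem 2.* Take $f_0\in\mathcal D$ with $\delta=|\widehat f_0(-1)|>0$. Let $r_0\le r_1\le\cdots$ be the sequence in which each integer $r\ge1$ occurs exactly $q(r)$ times. Obtain $f_{j+1}$ from $f_j$ by Lemma 5, with $r=r_j$ and $\varepsilon=2^{-j-2}\delta$.

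The compact sets $K_j=\operatorname{supp}f_j$ decrease. Since $(1-1/q)^q<1/2$, their intersection $K$ has measure zero. Since $r_j\to\infty$, the sequence $(f_j)$ is Cauchy, and hence bounded, in every norm $\|\cdot\|_{(r)}$. So $\widehat f_j$ converges uniformly to a sequence $c$ with $|c(-1)|\ge\delta/2$ and
$$\sup_{n<0}|n|^r|c(n)|<\infty\qquad\text{for every }r.$$
As before, Lemma 3 gives (1) for every $x\in[0,2\pi]\setminus K$. ∎
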